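\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lp{\left(}
\def\rp{\right)}
\def\lb{\left[}
\def\rb{\right]}
\def\om{\omega}
\def\ve{\varepsilon}
\def\bx{\mathbf{x}}

\begin{document}

\title{A critical dimension for the stability of charged spherical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Charged fluid shells enclosing a flat region are studied in $D$-dimensional Einstein--Maxwell theory, under linear perturbations with arbitrary angular dependence. An energy principle is derived, and it is reduced to an explicit criterion for each multipole. For $D\geq 11$, every non extremal shell of normal matter is shown to have an exponentially growing mode, whatever its equation of state. For each $4\leq D\leq 10$, there is an open set of shells with subluminal sound speed which have no growing mode of any kind.

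\end{abstract}

\section{Introduction}

Thin layers of matter in general relativity are governed by the Darmois--Israel junction conditions \cite{daris}. Most of what is known about their stability concerns radial motion; see \cite{blp,eisi11}, and \cite{idr} for an exact threshold for neutral shells. Eiroa and Simeone \cite{eisi12} extended the radial analysis to $D$ dimensions, and found numerically, for $D=4,5,6$, that the stability regions of charged shells grow with $D$. Thermodynamic stability in any dimension was considered in \cite{fele}. Nonspherical perturbations have been examined in four dimensions. In Newtonian theory, Bi\v{c}\'ak and Schmidt \cite{bisc} showed that self-gravitating shells are unstable, while charged shells held by a tension are stable. In general relativity, Yang, Bonga and Pan \cite{ybp} found that a positive surface pressure causes an instability at large multipole order $\ell$. Pitre, Schneider and Poisson \cite{psp} then obtained numerically a growing mode of the neutral shell for every $\ell\geq 2$ that they sampled. We know of no corresponding study in higher dimensions.

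Here we treat analytically all the linear perturbations of the charged bubbles of Ref.~\cite{eisi12}, that is, of shells with a flat interior, for arbitrary dimension and compactness. The trend suggested by the radial analysis does not survive: \emph{non extremal bubbles of normal matter without growing modes exist if and only if $D\leq 10$}. In section 2 we describe the static shells and their radial stability. In section 3 we derive an energy principle. In section 4 we reduce it to the study of a quadratic form in four variables. In section 5 we obtain the stability criterion and the critical dimension. Section 6 contains a summary, and some calculations are collected in the Appendix. The speed of light and the Newton constant are set to one.

\section{Mathematical construction}

Let $n=D-2\geq 2$ and $\nu=n-1$. We join a ball of Minkowski spacetime, at the hypersurface $\Sigma$ given by $r=a$, to the region $r\geq a$ of the geometry with metric function
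\be
f(r)=1-\frac{2{\cal M}}{r^{\nu}}+\frac{{\cal Q}^2}{r^{2\nu}},\qquad {\cal M}>0,\quad {\cal Q}\geq 0 .
\ee
If this geometry has horizons, the shell is placed outside them. The critical charge $q_c$ of Ref.~\cite{eisi12} corresponds to ${\cal Q}={\cal M}$. On both sides we write $ds^2=-N^2dt^2+dz^2+r^2d\Omega_n^2$, with $N(a)=1$. A dot means $\partial/\partial t$, and \emph{a prime means $r\,\partial/\partial z$}. The functions
\be
w=\sqrt f,\qquad \zeta=\frac{\cal Q}{r^\nu},\qquad c=\frac{1-{\cal M}/r^\nu}{w},\qquad \gamma=c-w,\qquad \tau=1-c
\ee
satisfy
\begin{gather}
r'=wr,\quad N'=\nu\gamma N,\quad w'=\nu\gamma w,\quad \zeta'=-\nu w\zeta,\quad c'=\nu(1-c^2),\nonumber\\
\zeta^2=1+w^2-2wc=\gamma^2+1-c^2. \label{back}
\end{gather}
In the interior $N=w=c=1$ and $\zeta=\gamma=0$. We take $a=1$. In formulas which refer to the shell, these functions are evaluated on its outer face, and the labels $+$ and $-$ denote the exterior and the interior.

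The junction conditions give the energy density $\sigma$ and the pressure $p$:
\be
8\pi\sigma=n(1-w),\qquad 8\pi p=-\nu\tau,\qquad h\equiv 8\pi(\sigma+p)=1-w+\nu\gamma .
\ee
By normal matter we mean $\sigma>0$ and $\sigma+p>0$, so that $0<w<1$ and $h>0$. Since $w^2(c^2-1)={\cal M}^2-{\cal Q}^2$, there are two families. Undercharged bubbles (${\cal Q}<{\cal M}$) have $c>1$ and a positive pressure. Overcharged bubbles (${\cal Q}>{\cal M}$) are under tension, and $h>0$ implies $-1/\nu<c<1$. In both cases $c$ tends monotonically to $1$ as $r$ grows. The extremal case $c=1$, in which $p=0$, is left out. The shell is a barotropic perfect fluid whose particles carry a fixed charge, and $\eta=dp/d\sigma$ is its squared sound speed.

For radial motion put $W(a)=1-8\pi a\sigma(a)/n$. The junction conditions state that the square of the proper radial velocity is $(W^2-f)/(1-W)$, up to terms quadratic in $W^2-f$. With $\partial=a\,d/da$, energy conservation gives $\partial W=\nu\gamma$ and $\partial^2W=\nu\gamma-(\nu+n\eta)h$ at equilibrium. Then $\partial^2(f-W^2)=2[\nu^2(1-c^2)+\nu w\tau+nwh\eta]$, and the condition for radial stability of Ref.~\cite{eisi12} becomes
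\be
\eta>\eta_0\equiv-\frac{\nu\tau\,[\nu(1+c)+w]}{nwh}. \label{radial}
\ee
For $D=4$ and ${\cal Q}=0$ this agrees with Ref.~\cite{idr}. All overcharged bubbles with $\eta\geq 0$ satisfy it.

\section{Perturbative treatment: energy principle}

A \emph{growing mode} is a solution of the linearized equations which is proportional to $e^{st}$ with ${\rm Re}\,s>0$, is regular at the centre, decays at infinity, and is not pure gauge. We call a bubble stable if it has no growing mode. Perturbations of scalar, vector and tensor type can be studied separately \cite{koish}. We will reduce the action to gauge invariant variables, following the method of Moncrief \cite{mon}. The idea of deciding stability from the sign of a potential energy, once the kinetic energy is known to be positive, was applied to black holes in \cite{prwa}.

We foliate both sides by the hypersurfaces $z={\rm const}$, keeping $\Sigma$ as one of them:
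\be
ds^2=e^{2\mathsf v}dz^2+\mathsf g_{ij}(dx^i+\beta^idz)(dx^j+\beta^jdz).
\ee
Only $\mathsf g_{ij}$ has to be continuous at $\Sigma$. Let ${\cal K}_{ij}$ be the extrinsic curvature of the leaves. With the Gibbons--Hawking terms of both faces included, the action is
\be
16\pi I=\int\sqrt{-g}\lb R(\mathsf g)+{\cal K}^2-{\cal K}_{ij}{\cal K}^{ij}+2\mathbf B^2-2\mathbf E^2\rb-16\pi\int_\Sigma\sqrt{-\mathsf g}\,\sigma . \label{action}
\ee
The matter variables are the conserved particle current and the dual of the Maxwell form, which is closed off the shell and whose jump is fixed by that current. The variation of $I$ gives the Einstein--Maxwell equations, the junction conditions and the Euler equation with the Lorentz force.

We begin with the scalar type. Let $Y$ be a spherical harmonic of order $\ell\geq 1$ and unit mean square, and let
\be
\lambda=\ell(\ell+\nu),\qquad \mu=\lambda-n=(\ell-1)(\ell+n).
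\ee
Capital indices refer to the unit sphere. The components $\mathsf g_{tA}$ and the tracefree part of $\mathsf g_{AB}$ can be removed algebraically, by a continuous change of coordinates tangent to the leaves. Then
\begin{gather}
\mathsf g=-{\cal N}^2dt^2+r^2e^{2\kappa Y}d\Omega_n^2,\qquad {\cal N}=N(1+\nu xY),\nonumber\\
\mathsf v=vY,\qquad \beta^A=\frac{\beta}{r}\nabla^AY,\qquad \beta^t=-\frac{rb}{N^2}Y. \label{ansatz}
\end{gather}
We write the electric flux per unit solid angle as $\sqrt{n\nu/2}\,r^\nu(\zeta+\ve Y)$. The relative perturbation of the number of particles per unit solid angle is $\rho Y$, so that the relative perturbation of the proper density is $uY$, with $u=\rho-n\kappa$. The mean curvature of the spheres within a slice $t={\rm const}$ changes by $n\Theta Y/r$, where
\be
\Theta=\kappa'-wv+\lambda\beta/n .
\ee

An important role is played by the function
\be
H=\lambda+nw(\nu\gamma-w)=\mu+n(n+1)\frac{\cal M}{r^\nu}-n^2\zeta^2,\qquad (r^\nu H)'=\nu wr^\nu(\mu+n^2\zeta^2), \label{H}
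\ee
which also appears in the master equations of Ref.~\cite{koish}. In the interior $H=\mu$, and on the outer face
\be
H/w=\mu+\lambda(1/w-1)+nh>0. \label{Hshell}
\ee
Since $H$ is concave in $r^{-\nu}$ and tends to $\mu\geq 0$, it is positive in the whole exterior.

A radial displacement $\delta z=r\xi Y$ changes $(\kappa,x,v,\beta,n\Theta)$ by $(w\xi,\gamma\xi,\xi'+w\xi,\xi,H\xi)$. Hence $\ve$ and
\be
X=n\Theta-H\kappa/w,\qquad \bar v=v-(\kappa/w)'-\kappa,\qquad \bar\beta=\beta-\kappa/w
\ee
are invariant, and $\lambda\bar\beta=X+nw\bar v$. The variable $x$ is the multiplier of the Hamiltonian constraint, which off the shell reads
\be
H\bar v=X'+nwX+n\nu\zeta\ve . \label{bulkcon}
\ee
On the shell, the Hamiltonian constraint is $n(\Theta_+-\Theta_-)=-hu$. This equation and the Gauss law can be written as
\be
X_+-X_-+\lambda(1/w-1)\kappa+h\rho=0,\qquad \ve_+-\ve_-=\zeta\rho . \label{shellcon}
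\ee

Now let $\ell\geq 2$. We eliminate $b$ by its own algebraic equation, and $\bar v$ by Eq.~(\ref{bulkcon}). As shown in the Appendix, the quadratic Lagrangian is then a positive multiple of $T-U$, where
\begin{align}
T={}&\frac1\lambda\sum_\pm\int dz\,\frac{r^n}{N}\lb\frac{\mu w^2}{H^2}\dot X^2+\lp\dot\ve+\frac{nw\zeta}{H}\dot X\rp^2\rb\nonumber\\
&+\frac{1}{\nu\lambda}\lb\frac{\dot X_-^2}{\mu}+\lambda\lp\frac1w-1\rp\dot\kappa^2+\frac hn\dot\rho^2-\frac wH\dot X_+^2\rb, \label{T}
\end{align}
and $U=\bar U_++\bar U_-+U_\Sigma$, with
\begin{align}
\bar U_\pm={}&\int dz\,Nr^{n-2}\lb\frac{\lambda\mu\bar\beta^2-X^2}{n^2}+\frac{2\gamma}{n}X\bar v+2\zeta\ve\bar v+\ve^2+\frac{(\ve'+\nu w\ve+\lambda\zeta\bar\beta)^2}{\lambda}\rb, \label{Ubar}\\
U_\Sigma={}&\lb\lp n+\frac\mu n\rp\lp\frac1w-1\rp-\frac{\gamma H}{nw^2}+n(\tau-\gamma)\rb\kappa^2-\frac{2\kappa}{w}\lp\zeta\ve_++\frac\gamma nX_+\rp+\frac{h\eta}{n\nu}u^2. \label{USigma}
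\end{align}
No equation is lost in this reduction, because the gauge conditions and the eliminations are algebraic. Given a solution of the reduced problem, $x$ is recovered from the equation of $v$, in which it is multiplied by $H\neq 0$. The variation of $\Theta_\pm(a)$ shows that on both faces $x$ equals the multiplier of the shell constraint, so it is continuous.

In the interior, an integration by parts gives
\be
\bar U_-=\frac1\lambda\int dz\,r^{n-2}\lb\frac{X'^2+\lambda X^2}{\mu}+\ve'^2+\lambda\ve^2\rb+\frac{n^2+\mu}{n\lambda\mu}X_-^2+\frac\nu\lambda\ve_-^2. \label{Uint}
\ee
Thus $XY$ and $\ve Y$ obey the flat wave equation there. For the regular solutions, $X$, $\ve$ and the metric perturbation are $O(r^\ell)$. Let ${\cal V}$ be the space of configurations $(X,\ve,\kappa,\rho)$ which satisfy Eqs.~(\ref{shellcon}), and for which $XY$ and $\ve Y$ are square integrable on each side, together with their first derivatives. We regard $T$, with the dots removed, and $U$ as quadratic forms on ${\cal V}$.

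The form $T$ is positive definite. Indeed, Eqs.~(\ref{Hshell}) and (\ref{shellcon}) and the Cauchy--Schwarz inequality give
\be
X_+^2\leq\frac Hw\lb\frac{X_-^2}{\mu}+\lambda\lp\frac1w-1\rp\kappa^2+\frac hn\rho^2\rb,
\ee
with equality only if $X_-/\mu=-\kappa=-\rho/n$. So the second line of Eq.~(\ref{T}) is non negative, and $\kappa^2+\rho^2$ is bounded by a constant times $T+X_-^2$.

We can now prove the energy principle: \emph{a growing scalar mode of order $\ell\geq 2$ exists if and only if $U$ takes negative values on ${\cal V}$}. If such a mode exists, we multiply its equations by the complex conjugate fields and integrate. This gives $s^2T+U=0$ for the Hermitian extensions of the forms, so $s$ is real and $U<0$.

For the converse, note that the terms of $\bar U_+$ quadratic in $(X',\ve')$ form a uniformly positive definite form, since $\mu$, $w$ and $H$ are positive. Relative to the norm of ${\cal V}$, the other terms contain at most one derivative and have coefficients $O(1/r)$. By Rellich's theorem they are weakly continuous, and so are all the boundary terms. The squares of the boundary values of $X$ and $\ve$ are bounded by an arbitrarily small multiple of the gradient terms plus a multiple of $T$. It follows that $U$ is weakly lower semicontinuous, and that $U+s_0^2T$ controls the norm of ${\cal V}$ for large $s_0$. Suppose that the infimum of $U$ on $T=1$ is $-s^2<0$. A minimizing sequence is bounded, and a weak limit of it has $T\leq 1$ and $U\leq-s^2$, so it is a minimizer. Its Euler--Lagrange equations are the equations of motion for the time dependence $e^{st}$. The minimizer is therefore smooth on each side and regular at the centre. It decays exponentially, because it is a square integrable solution of a system which tends to $\partial_z^2=(s/N)^2$ at infinity. Hence it is a growing mode.

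The other two types are always stable. For the vector type we remove the tracefree part of $\mathsf g_{AB}$, and the metric becomes
\be
-N^2dt^2+dz^2+r^2\Omega_{AB}(d\theta^A+b^Adt+\beta^Adz)(d\theta^B+b^Bdt+\beta^Bdz),
\ee
with $b^A$ and $\beta^A$ divergence free. By Eq.~(\ref{action}), $T$ is a sum with positive weights of $|\dot\beta_A-\partial_zb_A|^2$, $|\nabla_{(A}b_{B)}|^2$, the magnetic energy and the kinetic energy of the fluid. Likewise, $U$ is a sum of $|\nabla_{(A}\beta_{B)}|^2$ and the energy of the tangential electric field. If the fields which are odd under time reversal are written as time derivatives, a growing mode again satisfies $s^2T+U=0$. Then all these terms vanish, and the mode is pure gauge. For the tensor type, a parametrization which preserves $\det\mathsf g_{AB}$ leaves the matter terms of the action unchanged. The amplitude has the action of a massless scalar field \cite{koish} and is continuous at $\Sigma$, so the same argument applies.

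\section{Static perturbations}

We return to the scalar type. The minimum of $U$ for given boundary values will be attained on static solutions of the bulk equations. From the study of Love numbers it is known that such solutions can be built from a single hypergeometric function and its derivative \cite{love}; we need them for both signs of ${\cal M}-{\cal Q}$.

Let $P$ be the solution of $P''+\nu cP'=\lambda P$ which is positive near infinity and decays there. From $(r^\nu NP')'=\lambda r^\nu NP$ we see that $P>0$ and $P'<0$ everywhere. So $\om=-\lambda P/P'$ is positive and finite. As a function of $c$, it satisfies
\be
\nu(1-c^2)\,\om_c=\om^2+\nu c\,\om-\lambda,\qquad \om(1)=\ell,\qquad \om_c(1)=-\frac{\nu\ell}{2\ell+3\nu}. \label{ric}
\ee
Explicitly, $P\propto|1-c^2|^{(j+1)/2}\,{}_2F_1(j+1,j+1;j+\frac32;\frac\tau2)$ with $j=\ell/\nu$, and
\be
\om=\ell\;\frac{{}_2F_1(j+1,j+1;j+\frac32;\frac\tau2)}{{}_2F_1(j,j+2;j+\frac32;\frac\tau2)}. \label{omega}
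\ee
The function $\om$ is strictly decreasing. To see this, differentiate Eq.~(\ref{ric}): at a zero of $\om_c$ we would have $(1-c^2)\om_{cc}=\om>0$. At the zero closest to $c=1$, on either side, this sign is incompatible with $\om_c(1)<0$.

From now on we assume that $n+c\,\om>0$ at the shell. By monotonicity the same holds in the whole exterior, and we can define
\be
G=\frac{\mu}{n+c\,\om},\qquad C=\frac{\om-c(1+G)}{1-c^2}.
\ee
For a static solution, let $\sqrt{n\nu/2}\,N\phi Y$ be the perturbation of the electrostatic potential, and let $\Xi=\Theta+x'-\gamma v$. In the Appendix we obtain three exterior solutions, whose values at any radius are, up to normalization,
\be
\begin{array}{c|cccccc}
 &\kappa&x&\phi&n\Theta&n\Xi&\ve\\ \hline
{\rm I}&w&\gamma&-\zeta&H&\lambda+n\nu(1-c^2)-nwc&0\\
{\rm II}&1&0&0&G(\om+nw)&G(\om+nc)&\zeta(n+G)\\
{\rm III}&-\zeta&\zeta&-\gamma&n\zeta(\om+nw)&nc\zeta&-\gamma\om-\nu(1-wc)
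\end{array}\label{table}
\ee
Solution I is the radial displacement. For the other two, $X$ and $\ve$ decay like $r^{-\ell-\nu}$ or faster. Since $c^2\neq 1$, we can use $(\kappa,x,\phi)$ as coordinates on the span of the three. Put
\be
\chi=\kappa+x,\qquad J=\gamma x+\zeta\phi,
\ee
and
\be
F_+=\lb nc+\frac Gn(\om+nc)\rb\chi^2-2(n+G)\chi J+CJ^2+(\om+\nu\gamma)x^2-(\om+\nu w)\phi^2+2\nu\zeta x\phi .
\ee
Substituting each row of (\ref{table}) and using Eqs.~(\ref{back}), one finds
\be
\Xi+c(\nu x+n\kappa)=\frac12\frac{\partial F_+}{\partial\kappa},\qquad \Theta+nw\kappa=\frac12\frac{\partial F_+}{\partial x},\qquad -\ve=\frac12\frac{\partial F_+}{\partial\phi}. \label{grad}
\ee
In the interior the regular solutions are the displacement, the solution $x=-\kappa=-v\propto r^\ell$, and the solution $\phi\propto r^\ell$. They satisfy Eqs.~(\ref{grad}) with $F_+$ replaced by $-F_-$, where
\be
F_-=-(n+\mu/n)\chi^2+(\ell+\nu)x^2-\ell\phi^2 .
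\ee
For the shell we define
\be
F_\Sigma=n\tau\kappa^2+\frac{h\eta}{n\nu}u^2+2x\lb n(1-w)\kappa+\frac hnu\rb+2\zeta\phi(n\kappa+u).
\ee

Let $\bx=(x,\phi)$, and write each of the three forms as $\bx\cdot M\bx+2\,\bx\cdot\mathbf k+d$, where $\mathbf k$ and $d$ depend only on $(\kappa,u)$. We have $M_\Sigma=0$ and $M_-=-{\rm diag}\,[\ell(\ell-1)/n,\ \ell]$. With $A=c(1+G)+G\om/n$,
\be
\bx\cdot M_+\bx=(\om+\nu w)(x^2-\phi^2)+Ax^2-2(1+G)xJ+CJ^2 .
\ee
Equation (\ref{ric}) gives $AC-(1+G)^2=(\lambda\nu\om_c-n\om^2)/[n(n+c\,\om)]$, and therefore
\be
\det M_+=-(\om+\nu w)\lb\nu w+\frac{G\om}{n}+2w(1+G)\rb-\zeta^2\,\frac{n\om^2-\lambda\nu\om_c}{n(n+c\,\om)}<0 \label{det}
\ee
at every radius $r\geq a$.

This inequality has an important consequence. At any given radius we can use solution I to set $\kappa=0$, and then $(X/n,-\ve)=M_+\bx$. So the pairs $(X,\ve)$ of solutions II and III are linearly independent at every point. Their Wronskian vanishes, because they decay. Jacobi's condition \cite{hart} states that a quadratic functional with positive principal part is non negative on functions vanishing at the end points, if its Euler--Lagrange system has an everywhere invertible matrix solution with vanishing Wronskian. Hence $\bar U_+\geq 0$ when $X_+=\ve_+=0$, and by Eq.~(\ref{Uint}) the same holds for $\bar U_-$. Each element of ${\cal V}$ is thus the sum of a static bulk solution with the same boundary values and a $U$-orthogonal remainder on which $U\geq 0$. It is enough to study $U$ on the static solutions.

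These are described by $(\kappa,u,\bx_+,\bx_-)$, where $\bx_+$ and $\bx_-$ need not coincide. Let $\mathbf k$ and $d$ now denote the sums of the three contributions. By Eqs.~(\ref{grad}) and Eq.~(\ref{onshell}) of the Appendix, the constraints (\ref{shellcon}) and the energy become
\be
M_+\bx_++M_-\bx_-+\mathbf k=0,\qquad U=d-\bx_+\cdot M_+\bx_+-\bx_-\cdot M_-\bx_- .
\ee
The first equation determines $\bx_+$. For $F=F_++F_-+F_\Sigma$ and arbitrary $\bx$ we obtain the identity
\be
F(\kappa,u,\bx)-(\bx-\bx_-)\cdot M_-(\bx-\bx_-)=U(\kappa,u,\bx_-)+(\bx-\bx_+)\cdot M_+(\bx-\bx_+).
\ee
We compare the index, that is, the number of negative squares, of both sides. Since $M_-\leq 0$ and $M_+$ has exactly one negative eigenvalue,
\be
{\rm ind}\,U={\rm ind}\,F-1. \label{index}
\ee
Adding the three forms and defining $K=\om+\ell+\nu w$, we find
\be
F=-\frac{\tau G(n-\om)}{n}\chi^2-2G\chi J+CJ^2+K(x^2-\phi^2)-2xJ-\tau x^2+2u\lp J+\frac\tau nx\rp+\frac{h\eta}{n\nu}u^2. \label{F}
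\ee

The dipole needs a separate comment. For $\ell=1$ we have $\mu=G=0$. In the interior, Eq.~(\ref{bulkcon}) and regularity force $X=0$. In the exterior, row II is a gauge mode with arbitrary amplitude, generated by the conformal Killing vector $\nabla^AY$. It changes $X$ by $-H/w$ times that amplitude, so we can set $X=0$ there as well. Then Eqs.~(\ref{T})--(\ref{USigma}) hold with all the terms in $X$ omitted. The form $T$ is manifestly positive, and so are $\bar U_\pm$, because $H\bar v=n\nu\zeta\ve$ in the exterior. By Eq.~(\ref{det}), a static solution exists in this gauge for each boundary value of $\ve$. So $U$ is bounded below by its value on the static solution with the same boundary values, to which Eq.~(\ref{index}) applies. Since a growing mode would satisfy $s^2T+U=0$, there is no growing dipole mode if ${\rm ind}\,F\leq 1$.

\section{Stability: the critical dimension}

We introduce, at the shell, the quantities
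\begin{gather}
\Pi=K(1+c)-\zeta^2,\qquad B=\ell-1+(n+1)w+\frac{\zeta^2(K+2w)}{\Pi},\qquad S=n-\frac{K\gamma-\zeta^2}{\Pi},\nonumber\\
\Delta_\ell=(\ell-1)(\ell+n)-(n-\om)B,\qquad \eta_*=\frac{\nu\tau\zeta^2}{nh\Pi}. \label{defs}
\end{gather}
We assume that
\be
n+c\,\om>0,\qquad \Pi>0. \label{hyp}
\ee
Both conditions hold for all $\ell\geq 2$ when $c\geq 0$, that is, when $a^\nu\geq{\cal M}$, because then $K>2>\zeta^2$. They also hold for $\ell=1$ when $0\leq c<1$. They imply $B>0$ and, as $\gamma<1+c$, also $S>0$.

Let $L=\zeta(K-1+w)x+(K\gamma-\zeta^2)\phi$. The change from $(x,\phi)$ to $(J,L)$ has determinant $-\tau\Pi\neq 0$, and
\begin{gather}
\tau\Pi\,x=\zeta L-(K\gamma-\zeta^2)J,\nonumber\\
K(x^2-\phi^2)-2xJ-\tau x^2=\frac{L^2}{\tau\Pi}-\lb\frac{K(K+2w)}{\Pi}-1\rb\frac{J^2}{\tau}.
\end{gather}
Then Eq.~(\ref{F}) takes the form
\be
F=\frac{(L+\tau\zeta u/n)^2}{\tau\Pi}+F_2(\chi,J)+\frac{2S}{n}uJ+\frac{h}{n\nu}(\eta-\eta_*)u^2, \label{Fdiag}
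\ee
where
\be
F_2=-\frac{\tau G(n-\om)}{n}\chi^2-2G\chi J-\frac{B+cG}{\tau(1+c)}J^2,\qquad \det F_2=-\frac{G\,\Delta_\ell}{n(1+c)}.
\ee

Take $\ell\geq 2$. If $\Delta_\ell>0$, the form $F_2$ has one square of each sign. If $\Delta_\ell<0$, then $\om<n$, and $F_2$ is definite with the sign of $-\tau$. So the first two terms of Eq.~(\ref{Fdiag}) contribute one negative square when $\tau\Delta_\ell>0$, and two when $\tau\Delta_\ell<0$. When $\Delta_\ell=0$ they contribute one, and the null vector of $F_2$, which has $J\neq 0$, combines with $u$ to give a second. For $\Delta_\ell\neq 0$, completing the squares leaves the term $h(\eta-\eta_\ell)u^2/(n\nu)$, with
\be
\eta_\ell=\eta_*+\frac{\nu\tau(1+c)(n-\om)S^2}{nh\,\Delta_\ell}. \label{etal}
\ee
Together with Eq.~(\ref{index}) and the energy principle, this gives our criterion. \emph{Under the conditions (\ref{hyp}), there is no growing mode of order $\ell\geq 2$ if and only if}
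\be
\tau\Delta_\ell>0\qquad\mbox{\emph{and}}\qquad\eta\geq\eta_\ell . \label{crit}
\ee
The first inequality does not involve the equation of state. For $\ell=1$, $\tau>0$ and $\eta\geq\eta_*$, the form (\ref{Fdiag}) is non negative on the hyperplane $J=0$. Then ${\rm ind}\,F\leq 1$, and there is no growing dipole mode. We now apply these results to the three possible cases.

\begin{enumerate}

\item \emph{Undercharged bubbles are unstable in every multipole $\ell\geq 2$ with $2\ell\geq D-1$.} Here $\tau<0$, so we must show that $\Delta_\ell>0$. This is clear if $\om\geq n$, so let $\om<n$. Writing $B=\ell-1+{\cal E}$, we have
\be
\Delta_\ell=(\ell-1)(\ell+\om)-(n-\om){\cal E}.
\ee
Since $c>1$ and $\om_c<0$, Eq.~(\ref{ric}) gives $(c\,\om)^2+\nu c\,\om>\lambda$, that is, $\om>\ell/c$. Also $\Pi-c(K+2w)=K-1-w^2>0$. With $n+1\leq 2\ell$, this yields
\be
{\cal E}\leq 2\ell w+\frac{\zeta^2}{c}=2(\ell-1)w+\frac{1+w^2}{c}.
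\ee
Define $w_0\in(0,1)$ by $c=(1+w_0^2)/(2w_0)$. The condition $\zeta^2\geq 0$ means $w\leq w_0$, so ${\cal E}\leq 2\ell w_0$. Therefore
\begin{align}
\frac{\Delta_\ell}{\ell}&>(\ell-1)\lp 1+\frac1c\rp-2w_0\lp 2\ell-1-\frac\ell c\rp\nonumber\\
&=\frac{1-w_0}{1+w_0^2}\Big[(\ell-1)(1+3w_0)-2(2\ell-1)w_0(1-w_0)\Big].
\end{align}
As $2\ell-1\leq 3(\ell-1)$, the bracket is at least $(\ell-1)(1-3w_0+6w_0^2)>0$.

The range of $\ell$ cannot be enlarged. For a neutral bubble with $w\to 1$ we have $\tau/h\to 0$ and
\be
\Delta_\ell\to(\ell+n)(2\ell-n-1). \label{weak}
\ee
So for any $\eta>0$, the multipoles $2\leq\ell<(D-1)/2$ of a large enough neutral bubble are stable. The instability on all angular scales observed in Ref.~\cite{psp} thus fails for $D\geq 6$.

\item \emph{For $D\geq 11$, every overcharged bubble has a growing quadrupole mode.} Here $\ell=2$, $\nu\geq 8$ and $-1/8<c<1$. We first show that
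\be
2<\om<\tilde\om\equiv\frac{8-2c}{2+c}. \label{barrier}
\ee
The lower bound follows from monotonicity. The upper bound holds just below $c=1$, because $\tilde\om(1)=2$ and $\tilde\om_c(1)=-4/3<\om_c(1)$. If it failed, at the contact point closest to $c=1$ we would have $\om_c\leq\tilde\om_c$. But at that point Eq.~(\ref{ric}), with $\lambda=2\nu+4$, gives
\be
\nu(1-c^2)(\om_c-\tilde\om_c)=\tilde\om^2-4+\frac{2\nu(1-c)(2+6c+c^2)}{(2+c)^2}>0,
\ee
which is a contradiction. In particular $\om<22/5<n$. Moreover $K(1+c)>7/2$ and $\zeta^2<9/4$, so the conditions (\ref{hyp}) are satisfied.

Next we bound $B$. Let $K_0=\om+2$ and $\Pi_0=K_0(1+c)-1>5/2$. The function
\be
g(Z,K)=\frac{ZK}{K(1+c)-Z}=\frac{1}{1+c}\lb Z+\frac{Z^2}{K(1+c)-Z}\rb
\ee
is convex where its denominator is positive. At the point $(1,K_0)$ its derivatives satisfy
\be
0<g_Z=\frac{(1+1/\Pi_0)^2}{1+c}<3,\qquad g_K=-\frac{1}{\Pi_0^2}>-\frac12 .
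\ee
Since $\zeta^2-1\geq-2w$ and $K-K_0=\nu w$, the tangent plane gives $g(\zeta^2,K)\geq K_0/\Pi_0-(6+\nu/2)w$. Now $n+1\geq 6+\nu/2$, and hence $B\geq 1+K_0/\Pi_0$. Using Eq.~(\ref{barrier}),
\be
\Delta_2\leq\frac{K_0}{\Pi_0}\lb(2+c)\,\om+2c+1-n\rb<\frac{K_0}{\Pi_0}\,(9-n)\leq 0 .
\ee
As $\tau>0$, the first condition in (\ref{crit}) fails, for every value of $\eta$.

\item \emph{For $4\leq D\leq 10$ and any $\eta>0$, all overcharged bubbles with $w$ and $\tau$ small enough are stable.} These bubbles have ${\cal Q}$ and $a^\nu$ slightly larger than ${\cal M}$. They satisfy $|p|<\sigma$, and $h\to n$ as $(w,\tau)\to(0,0)$. Radial stability follows from Eq.~(\ref{radial}), and the vector and tensor types were dealt with in section 3. Since $K>2$ for all $\ell\geq 1$,
\be
\eta_*\leq\frac{\nu\tau\zeta^2}{nh\,[2(1+c)-\zeta^2]},
\ee
which tends to zero uniformly in $\ell$. This settles the dipole. It also settles all $\ell\geq n$ at once, because for them $\om>n$, so that $\Delta_\ell>0$ and $\eta_\ell<\eta_*$.

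Only the finitely many orders $2\leq\ell<n$ remain. In the limit considered, $\om\to\ell$, $\zeta\to 1$ and $\Pi\to 4\ell-1$, so that
\be
\Delta_\ell\to\frac{2\ell\,[(2\ell-1)^2-n]}{4\ell-1}. \label{corner}
\ee
For $n\leq 8$ this is positive for every $\ell\geq 2$. By continuity $\Delta_\ell>0$ near the limit, and Eq.~(\ref{etal}) gives $\eta_\ell\to 0$. Thus the conditions (\ref{crit}) hold for all $\ell\geq 2$.

\end{enumerate}

The way in which the stable region closes can be seen at nearly critical charge. For $c\to 1$ at fixed $w=1-{\cal M}/a^\nu$,
\be
\Delta_2\to\frac{2\,[\,2(9-n)-4n(n-3)w-n\nu^2w^2\,]}{7+2nw-w^2}.
\ee
The quadrupole of a slightly overcharged bubble with $\eta>0$ is then stable at any radius for $D=4$ and $D=5$. It is stable only for $w\lesssim 0.35$ when $D=6$, only for $w\lesssim 0.012$ when $D=10$, and nowhere from $D=11$ on. The unstable mode is the analogue of Rayleigh's instability of a charged drop \cite{ray}. In weak fields Eq.~(\ref{weak}) also holds for charged bubbles, and it shows that this mode is present for all $D\geq 6$. So the stable bubbles with $6\leq D\leq 10$ owe their existence to strong gravity.

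\section{Summary}

We have studied the linear perturbations of static charged bubbles of normal matter in $D$-dimensional Einstein--Maxwell theory, without assuming that they preserve the spherical symmetry. The existence of growing modes is decided by the sign of a potential energy. For $a^{D-3}\geq{\cal M}$ this leads to the necessary and sufficient conditions (\ref{crit}) for every multipole $\ell\geq 2$, which involve only the ratio of hypergeometric functions (\ref{omega}). Undercharged bubbles are unstable in all dimensions, including those which lie in the radial stability regions of Ref.~\cite{eisi12}. Overcharged bubbles of any admissible radius are unstable for $D\geq 11$, whatever the equation of state. For each $4\leq D\leq 10$ and each sound speed $0<\eta\leq 1$, there is an open set of overcharged bubbles with no growing mode. Ten is therefore the largest dimension in which a non extremal bubble can be stable.

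Stability has been understood throughout as the absence of exponentially growing modes, and no claim is made about nonlinear evolution. Exactly extremal bubbles, shells around a black hole and a nonzero cosmological constant have not been treated.

\section*{Appendix}

We first expand the action (\ref{action}). All Lagrangians are averaged over the sphere and, in the end, divided by $n\nu$. We use that the mean squares of $\nabla_AY$ and of the tracefree part of $\nabla_A\nabla_BY$ are $\lambda$ and $\nu\lambda\mu/n$. For the metric (\ref{ansatz}), with $\partial_*=\partial_z-\beta^i\partial_i$,
\begin{gather}
e^{vY}{\cal K}^t_t=\partial_*\ln{\cal N}-\partial_t\beta^t,\qquad e^{vY}{\cal K}^A_B=\partial_*\ln(re^{\kappa Y})\,\delta^A_B-\frac\beta r\nabla^A\nabla_BY,\nonumber\\
{\cal K}_{tA}=-\frac r2(\dot\beta+b)\nabla_AY,
\end{gather}
to the order needed. After integrating by parts in $t$, the terms with $b$ or with time derivatives are
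\be
\frac{r^n}{N}\lb\frac\lambda2(\dot\beta+b)^2-2nb\,\dot\psi-2n\dot v\dot\kappa-n\nu\dot\kappa^2+\frac{n\nu}{\lambda}\dot\ve^2\rb,\qquad \psi=\Theta-(\nu\gamma-w)\kappa . \label{kin}
\ee
The third and fourth terms come from $R(\mathsf g)$, and the last one is the magnetic energy. The fluid adds $h\dot\rho^2/\lambda$. The equation of $b$ gives $b=2n\dot\psi/\lambda-\dot\beta$. Using $\lambda\beta-n\psi=nw\bar v$ and $n\psi=X+\lambda\kappa/w$, expression (\ref{kin}) becomes
\be
\frac{r^n}{N}\lb\frac{2nw}{\lambda}\dot X\dot{\bar v}+\frac{n\nu}{\lambda}\dot\ve^2\rb-\partial_z\lp\frac{nr^{n+1}}{Nw}\dot\kappa^2\rp .
\ee
We insert Eq.~(\ref{bulkcon}) and integrate the term $\dot X\dot X'$ by parts, with the aid of Eq.~(\ref{H}) and of the fact that $w/N$ is constant on each side. The result is Eq.~(\ref{T}).

The remaining terms form the static energy. For $\kappa=x=0$, its density is $Nr^{n-2}$ times the second order part of
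\begin{multline}
-n\nu e^{vY}-e^{-vY}\lb\frac\nu n(nw+\lambda\beta Y)^2+2\nu\gamma(nw+\lambda\beta Y)\rb+\frac\nu n\lambda\mu\beta^2\\
+n\nu\lb e^{vY}(\zeta+\ve Y)^2+\frac{(\ve'+\nu w\ve+\lambda\zeta\beta)^2}{\lambda}\rb .
\end{multline}
With $\lambda\beta=X+nwv$ and $1-\zeta^2=w^2+2w\gamma$, this gives Eq.~(\ref{Ubar}). The fluid contributes the first two terms of $F_\Sigma$, besides a term linear in $x$ which belongs to the constraint.

To include $\kappa$, we use that the first variation of the exterior energy around a static bulk solution is a boundary term. Let ${\cal H}$ be the mean curvature of the shell within the slice, and $\partial_\perp$ the unit normal derivative. Per unit area, the coefficients of $\delta(\kappa Y)$ and $\delta{\cal N}$ in this term are $2(\nu{\cal N}{\cal H}+n\partial_\perp{\cal N})$ and $2{\cal H}$. The coefficient of $\delta\ve$ is proportional to the tangential electric field, for which $\ve'+\nu w\ve+\lambda\zeta\beta=-\lambda\phi$. Linearizing, the bilinear form of the energy, evaluated on a static solution and an arbitrary perturbation marked with a tilde, is
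\be
\tilde\kappa\,[\Xi+c(\nu x+n\kappa)]+\tilde x\,(\Theta+nw\kappa)+\tilde\ve\,\phi . \label{pair}
\ee
When Eq.~(\ref{bulkcon}) holds, the part of the quadratic energy which depends on $x$ is $2x(\Theta+nw\kappa)$. It cancels against the corresponding terms of the interior and of the shell, by Eq.~(\ref{shellcon}), and so it is not part of $U$. Any configuration is the sum of one with $\kappa=0$ and the displacement $\xi=\kappa/w$. Applying Eq.~(\ref{pair}) to this displacement, which is row I of (\ref{table}), we find that the exterior energy is
\be
\bar U_+-\frac{2\kappa}{w}\lp\zeta\ve_++\frac\gamma nX_+\rp+\lb\frac{n+\mu/n}{w}-\frac{\gamma H}{nw^2}-n\gamma\rb\kappa^2 .
\ee
In the interior the boundary terms have the opposite sign, and we obtain $\bar U_--(n+\mu/n)\kappa^2$. This proves Eq.~(\ref{USigma}). For a static solution, the same reasoning and Eqs.~(\ref{grad}) give the exterior energy
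\be
\kappa\,[\Xi+c(\nu x+n\kappa)]-x(\Theta+nw\kappa)+\ve\phi=d_+-\bx\cdot M_+\bx , \label{onshell}
\ee
and likewise $d_--\bx\cdot M_-\bx$ for the interior.

Finally, we derive rows II and III of (\ref{table}) from the sigma model form of the static equations \cite{bmg}. Write the metric as $-{\cal N}^2dt^2+{\cal N}^{-2/\nu}\hat g$, and let $\Phi$ be $\sqrt{2\nu/n}$ times the electrostatic potential, so that $\delta\Phi=\nu N\phi Y$. The equations state that $({\cal N},\Phi)$ is a harmonic map from $\hat g$ to the surface with metric $(d{\cal N}^2-d\Phi^2)/{\cal N}^2$, which has curvature $-1$, and that the Ricci tensor of $\hat g$ is $n/\nu$ times the pullback of this metric. The background traces a geodesic, with tangent $(N',\Phi')/N=\nu(\gamma,-\zeta)$ of squared norm $\nu^2(c^2-1)$. The spheres of $\hat g$ have radius $\hat r=rN^{1/\nu}$, with $\hat r'=c\,\hat r$. The flux perturbation is
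\be
\ve=\zeta\,[\,n(\kappa+x)-(v+x)-2\nu x\,]-\phi'-\nu\gamma\phi . \label{flux}
\ee
Let ${\cal A}=\hat r^\nu P'$. It satisfies ${\cal A}'=-\om{\cal A}$ and decays like $r^{-\ell}$.

A perturbation normal to the geodesic, $(x,\phi)=y\,\hat r^\nu(\zeta,-\gamma)$, leaves $\hat g$ unchanged, so that $\kappa=v=-x$ and $\beta=0$. The vector $\hat r^\nu(\zeta,-\gamma)$ is parallel along the geodesic, and $y$ obeys the Jacobi equation
\be
y''+\nu cy'=[\lambda+\nu^2(c^2-1)]\,y .
\ee
This is solved by $y=P'$. Dividing by ${\cal A}$ and using Eq.~(\ref{flux}), we obtain row III.

For row II we take $x=\phi=0$, so that $\Xi=\kappa'-cv+\lambda\beta/n$. The Codazzi equation, the Gauss equation, the tracefree angular equation and the harmonic map equation become, respectively,
\begin{gather}
n\Xi=\mu\beta,\qquad \mu\kappa=nc\,\Xi+n(c^2-1)v,\nonumber\\
\beta'+\nu c\beta=(n-2)\kappa+v,\qquad v'=n\kappa'+\lambda\beta .
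\end{gather}
The angular trace equation follows from the Bianchi identity. Using $\om'=\om^2+\nu c\,\om-\lambda$, one verifies that these equations are solved by
\be
v=-{\cal A},\qquad \mu\beta=(\om+nc){\cal A},\qquad \mu\kappa=(n+c\,\om){\cal A}.
\ee
Dividing by $\kappa$ and using $\Theta=\Xi+\gamma v$ and Eq.~(\ref{flux}), we obtain row II.

\begin{thebibliography}{99}

\bibitem{daris} G. Darmois, M\'{e}morial des Sciences Math\'{e}matiques, Fascicule XXV (Gauthier-Villars, Paris, 1927); W. Israel, Nuovo Cimento B \textbf{44}, 1 (1966); \textbf{48}, 463(E) (1967).

\bibitem{blp} P. R. Brady, J. Louko and E. Poisson, Phys. Rev. D \textbf{44}, 1891 (1991).

\bibitem{eisi11} E. F. Eiroa and C. Simeone, Phys. Rev. D \textbf{83}, 104009 (2011).

\bibitem{idr} A. Idrissov, \textit{Exact radial stability threshold for a Minkowski--Schwarzschild thin shell}, arXiv:2610.17629.

\bibitem{eisi12} E. F. Eiroa and C. Simeone, \textit{Aspects of spherical shells in a $D$-dimensional background}, arXiv:1202.5009.

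\bibitem{fele} T. V. Fernandes and J. P. S. Lemos, \textit{Electrically charged spherical matter shells in higher dimensions: Entropy, thermodynamic stability, and the black hole limit}, arXiv:2208.11127.

\bibitem{bisc} J. Bi\v{c}\'ak and B. G. Schmidt, Astrophys. J. \textbf{521}, 708 (1999), arXiv:gr-qc/9903021.

\bibitem{ybp} H. Yang, B. Bonga and Z. Pan, Phys. Rev. Lett. \textbf{130}, 011402 (2023).

\bibitem{psp} T. Pitre, B. Schneider and E. Poisson, Phys. Rev. D \textbf{113}, 124055 (2026), arXiv:2604.05980.

\bibitem{koish} H. Kodama and A. Ishibashi, Prog. Theor. Phys. \textbf{111}, 29 (2004).

\bibitem{mon} V. Moncrief, Phys. Rev. D \textbf{10}, 1057 (1974).

\bibitem{prwa} K. Prabhu and R. M. Wald, Commun. Math. Phys. \textbf{340}, 253 (2015).

\bibitem{love} B. Kol and M. Smolkin, JHEP \textbf{02}, 010 (2012); \textit{Exact Love numbers of Reissner--Nordstr\"om black holes from Harrison transformation}, arXiv:2612.12072.

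\bibitem{hart} P. Hartman, \textit{Ordinary Differential Equations} (Wiley, New York, 1964), Chap. XI.

\bibitem{ray} Lord Rayleigh, Phil. Mag. \textbf{14}, 184 (1882).

\bibitem{bmg} P. Breitenlohner, D. Maison and G. W. Gibbons, Commun. Math. Phys. \textbf{120}, 295 (1988).

\end{thebibliography}
\end{document}
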